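\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\ML}{Martin-L\"{o}f}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Countable upper cones]{Countable upper cones in the $K$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller has shown that only countably many reals lie above a 2-random real in the $K$-degrees, and Barmpalias has asked whether this property characterizes 2-randomness. We show that it does not. When a 3-random real is overwritten along a suitable recursive set with certain bits of Chaitin's $\Omega$, the result is not even weakly 2-random, but its upper cone is countable.

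The main tool converts the inequalities $K(x\upto n)\le K(y\upto n)+c$ into short lists of candidates for initial segments of $x$ that can be enumerated from $y$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ denote prefix-free Kolmogorov complexity. A real $x\in 2^\omega$ is said to be \emph{$K$-reducible} to a real $y$, written $x\le_K y$, if $K(x\upto n)\le K(y\upto n)+O(1)$. The set of all such $y$ is the \emph{upper cone} of $x$. Downey, Hirschfeldt, and LaForte \cite{DHL} studied this relation as a way of comparing reals by how random they are. On that reading, a very random real should have few reals above it.

Miller \cite{Miller} confirmed this by showing that the upper cone of a 2-random real is countable. In the same paper he characterized the 2-random reals as those whose complexity is infinitely often maximal:
\begin{equation}\label{eq:max}
\liminf_{n}\,\bigl(n+K(n)-K(x\upto n)\bigr)<\infty.
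\end{equation}
\ML\ randomness is not enough, since Miller and Yu \cite{MY11} have constructed a \ML\ random real whose upper cone has size continuum. More recently, Liu \cite{Liu} has shown that no $K$-degree is maximal. Barmpalias \cite[Problem~2]{Problems} asked whether the upper cone of $x$ is countable exactly when \eqref{eq:max} holds, and posed an analogous question about lower cones. The latter is the subject of work by Barmpalias and Liu \cite{BL}. We answer the former in the negative.

There was some reason to expect a positive answer. If $x$ is \ML\ random and $x\le_K y$, then every real that is random relative to $x$ is random relative to $y$ \cite{MY08}, and Miller's proof shows that for 2-random $x$, only countably many $y$ have even this weaker property. By a theorem of Barmpalias and Lewis \cite{BLewis}, that conclusion fails for every \ML\ random $x$ that is not 2-random. So we must count the reals above $x$ directly, which we do one constant at a time.

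\begin{definition}
A real $y$ is a \emph{$c$-bound} of $x$ if $K(x\upto n)\le K(y\upto n)+c$ for all $n$.
\end{definition}

In Section~\ref{sec:lists}, we show that for $x$ outside a small exceptional set, a $c$-bound of $x$ enumerates a list that contains a prescribed initial segment of $x$, and that these lists are short on average. In Section~\ref{sec:cones}, we use this to obtain reals that are not 2-random and have only finitely many $c$-bounds for each $c$. We do not know a characterization of the reals with countable upper cones.

Several devices in the proof have earlier sources. Coding information into the length of an initial segment goes back to \ML\ \cite{ML}, and was applied to the $K$-degrees by Miller and Yu \cite{MY08}. Building a test along the approximation to a left-r.e.\ random real is the method of Ku\v{c}era and Slaman \cite{KS}. Recursive fragments of $\Omega$ and their approximations have been studied by Greenberg, Miller, and Nies \cite{GMN}.

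We write $\lambda$ for Lebesgue measure, $[S]$ for the open set generated by a set $S$ of strings, and $\lambda(S)$ for $\lambda([S])$. A \emph{weight function} is a lower semicomputable map $\mu\colon 2^{<\omega}\to[0,\infty)$, and its \emph{total} is $\sum_\sigma\mu(\sigma)$. We use the following standard facts, all of which can be found in \cite{DH}.
\begin{itemize}
\item (Coding theorem) We have $\sum_\sigma 2^{-K(\sigma)}\le 1$, and every weight function with finite total is $O(2^{-K(\sigma)})$.
\item (Ample excess lemma \cite{MY08}) If $x$ is \ML\ random, then the sum $\sum_n 2^{n-K(x\upto n)}$ is finite.
\item (Van Lambalgen) If $x$ is \ML\ random and $y$ is \ML\ random relative to $x$, then $x\oplus y$ is \ML\ random.
\item If $(U_i)$ is a sequence of uniformly $\Sigma^0_n$ classes with $\lambda(U_i)=O(2^{-i})$, then an $n$-random real lies in only finitely many $U_i$.
\end{itemize}

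\section{From complexity to short lists}\label{sec:lists}

If $x\le_K y$, then any weight that we put on an initial segment of $y$ must be matched, up to a constant factor, at the initial segment of $x$ of the same length.

\begin{definition}
Let $\mu$ be a weight function and let $\gamma>0$. A pair of reals $(x,y)$ \emph{$\gamma$-respects} $\mu$ if $2^{-K(x\upto n)}\ge\gamma\,\mu(y\upto n)$ for all $n$.
\end{definition}

\begin{theorem}\label{thm:lists}
There is a recursive function $F$, with $F(p)>p$, that has the following property. Uniformly in $p\ge1$, a set $B\subseteq 2^p$, and rationals $t\in(0,1]$ and $\gamma\in[2^{-p},1]$, there are a weight function $\mu$, r.e.\ sets $P_\alpha\subseteq 2^{\le F(p)}$ for $\alpha\in 2^p$, and a $\emptyset'$-recursive set $X\subseteq 2^{F(p)}$ such that:
\begin{enumerate}
\item[(i)] The total of $\mu$ is at most $t\lambda(B)+2^{-p}$.
\item[(ii)] $\lambda(X)\le 4^{-p}$, and if $(x,y)$ $\gamma$-respects $\mu$, $x\notin[X]$, and $y\in[B]$, then $y\in[P_{x\upto p}]$.
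\item[(iii)] $\displaystyle t\sum_{\alpha\in 2^p}\lambda(P_\alpha)\le 2^{-p}+\gamma^{-1}\sum_{p<|\sigma|\le F(p)}2^{-K(\sigma)}$.
\end{enumerate}
\end{theorem}

The list enumerated by $y$ is $\{\alpha: y\in[P_\alpha]\}$. Item (ii) says that it contains $x\upto p$, and item (iii) charges its average size to the sum $\sum_\sigma 2^{-K(\sigma)}$.

The obstacle to (iii) is that a single string $\sigma$ can match the weights of many strings $\tau$ of its length at once. We will put almost all of the weight on certain \emph{markers}, chosen in advance so that this kind of sharing is rare whenever the relation between the $\sigma$'s and the $\tau$'s is sparse. A small additional weight, placed adaptively, forces the relation to be sparse.

\subsection{Flows and two combinatorial lemmas}

Fix $p\ge 1$ and an integer $r\ge1$, and let
\[
M=r^{10},\qquad N=p+(M+1)r.
\]
The \emph{levels} are the integers $n$ with $p<n\le p+Mr$. We divide them into $M$ \emph{blocks} of $r$ consecutive levels, and we refer to a block by its largest level $m$. For a level $n$ in block $m$, let
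\[
\eta_n=\frac{2^{n-m}+1/r}{M}.
\]
In this subsection, $n$ ranges over levels and $m$ over blocks. Note that $\sum_n\eta_n\le 3$ and $\eta_n\le 2/M$.

An \emph{edge} is a pair $(\sigma,\tau)$ of binary strings of the same length. Edges are restricted and extended coordinatewise. If $A$ is a set of strings or of edges, then $A_n$ denotes the set of its members of length $n$.

\begin{definition}
A \emph{flow} is a finite measure $\pi$ on $2^N\times 2^N$. We write $\|\pi\|$ for its total mass, and $\pi(e)$ for the mass of the set of extensions of an edge $e$. The \emph{left load} of $\pi$ is
\[
\max_{\sigma\in 2^N}\ 2^N\sum_{\tau\in 2^N}\pi(\sigma,\tau),
\]
and the \emph{right load} is defined symmetrically.
\end{definition}

\begin{definition}
A flow $\pi$ is \emph{$L$-sparse} if there is a set $A$ of edges such that
\[
\sum_n\eta_n2^{-n}|A_n|\le L
\qquad\text{and}\qquad
\sum_n\eta_n\,\pi\{\xi:\xi\upto n\notin A\}\le L/r^2.
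\]
\end{definition}

The sum of an $L$-sparse flow and an $L'$-sparse flow is $(L+L')$-sparse, as one sees by taking the union of the witnesses.

\begin{lemma}[Sampling]\label{lem:sampling}
Let $\Lambda\ge1$ and $r\ge100\Lambda^2$. From a rational-valued flow $\varphi$ with left load at most $\Lambda$, we can compute a finite set $T$ of strings, with $\sum_n\eta_n\lambda(T_n)\le4r^{-5}$, that has the following property.

Let $S$ be any set of strings with $\sum_n\eta_n\lambda(S_n)\le\Lambda r^{-5}$. Let $\pi\le\varphi$ be any flow such that
\begin{equation}\label{eq:test}
\tau\upto n\in T\ \Longrightarrow\ \sigma\upto n\in S
\end{equation}
for all $(\sigma,\tau)$ in its support and all levels $n$. Then for each $\delta\in(0,1]$ there is a $((\Lambda+4)/\delta)$-sparse flow $\pi'\le\pi$ with $\|\pi'\|\ge\|\pi\|-\delta\Lambda$.
\end{lemma}

\begin{proof}
For an edge $e$ of length $n$, let $\kappa(e)=\min\{r^2,\,1/(2^n\varphi(e))\}$, where $1/0=\infty$. For $\xi=(\sigma,\tau)\in2^N\times2^N$ and a set $T$ of strings, let
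\[
H(\xi)=\sum_n\eta_n\kappa(\xi\upto n),\qquad
H_T(\xi)=r^5\sum_{n\,:\,\tau\upto n\in T}\eta_n\kappa(\xi\upto n).
\]
For a string $\sigma$ of length $n$, let
\[
Y(\sigma)=\sum_{\tau\in T_n}2^n\varphi(\sigma,\tau)\,\kappa(\sigma,\tau).
\]
We need to control three quantities:
\[
Z_1=r^5\sum_n\eta_n\lambda(T_n),\qquad
Z_2=\int|H-H_T|\,d\varphi,
\]
\[
Z_3=r^5\sum_n\eta_n2^{-n}\sum_{\sigma\in2^n}\max\{Y(\sigma)-1,\,0\}.
\]

Choose $T$ at random, including each string whose length is a level independently with probability $r^{-5}$. The expectation of $Z_1$ is at most $3$. For fixed $\xi$, the variable $H_T(\xi)$ has mean $H(\xi)$ and variance at most $r^9\sum_n\eta_n^2\le6/r$. Since $\|\varphi\|\le\Lambda$, the expectation of $Z_2$ is at most $\Lambda\sqrt{6/r}$.

For fixed $\sigma\in2^n$, the numbers $2^n\varphi(\sigma,\tau)\kappa(\sigma,\tau)$ lie in $[0,1]$, and their sum over all $\tau\in 2^n$ is at most $r^2\Lambda$. Any numbers $y_i\in[0,1]$ satisfy $\sum_iy_i-1\le\sum_{i<j}y_iy_j$, by Bonferroni's inequality for independent events with these probabilities. Hence $\max\{Y(\sigma)-1,0\}$ has expectation at most $(r^{-5}r^2\Lambda)^2$, and $Z_3$ has expectation at most $3\Lambda^2/r$.

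It follows that $Z_1+Z_2+Z_3\le4$ for some $T$, which we find by exhaustive search.

Now let $S$ and $\pi$ be as in the statement. By \eqref{eq:test} and because $\pi\le\varphi$,
\begin{equation}\label{eq:H}
\int H\,d\pi\le Z_2+r^5\sum_n\eta_n2^{-n}\sum_{\sigma\in S_n}Y(\sigma)\le Z_2+\Lambda+Z_3\le\Lambda+4.
\end{equation}
Call an edge $e$ \emph{light} if $\pi(e)<\delta\varphi(e)$, and let $\pi'$ be the restriction of $\pi$ to the pairs that extend no light edge. Summing over the minimal light edges gives $\|\pi\|-\|\pi'\|\le\delta\|\varphi\|\le\delta\Lambda$.

Let $A$ consist of the edges $e$ that are not light and have $\kappa(e)<r^2$. Each $e\in A_n$ satisfies $\pi(e)\kappa(e)\ge\delta2^{-n}$, so \eqref{eq:H} gives $\sum_n\eta_n2^{-n}|A_n|\le(\Lambda+4)/\delta$. If $\xi$ is in the support of $\pi'$ and $\xi\upto n\notin A$, then $\kappa(\xi\upto n)=r^2$. So \eqref{eq:H} also gives $\sum_n\eta_n\pi'\{\xi:\xi\upto n\notin A\}\le(\Lambda+4)/r^2$.
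\end{proof}

\begin{definition}
A \emph{marker system} consists of pairwise disjoint nonempty sets $I_1,\dots,I_s\subseteq\{1,\dots,r-1\}$ and functions $f_{m,k}\colon2^m\to I_k$, one for each block $m$ and each $k\in\{1,\dots,s\}$. The \emph{$(m,k)$-markers} are the strings $\tau0^{f_{m,k}(\tau)}$ with $\tau\in2^m$. For a flow $\pi$, let $D_{m,k}(\pi)$ be the set of strings $\sigma$ such that $\pi(\sigma,\rho)>0$ for some $(m,k)$-marker $\rho$ of length $|\sigma|$.
\end{definition}

Markers that belong to different pairs $(m,k)$ have different lengths, so the sets $D_{m,k}(\pi)$ are pairwise disjoint.

\begin{lemma}[Markers]\label{lem:markers}
Given $p$, $r_0$, and rationals $L\ge1$ and $\eps\in(0,1]$, we can compute an $r\ge r_0$ and a marker system such that
\[
\frac1{Ms}\sum_{m,k}2^{-m}|D_{m,k}(\pi)|\ge\|\pi\|-\eps
\]
for every $L$-sparse flow $\pi$ with left load at most $L$ and right load at most $1$.
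\end{lemma}

\begin{proof}
Let $\delta=\eps/5$, $L'=\lceil L/\delta\rceil$, $s=\lceil L'/\delta\rceil$, and $Z=2^{\lceil(5L'+3)/\delta\rceil}$. Put $\theta_1=1$. Given $\theta_k$, let $I_k$ be an interval of positive integers, lying above the previous ones, with
\[
|I_k|\ge Z(L/\theta_k)^2.
\]
Then let $h_k=\max I_k$ and $\theta_{k+1}=\delta2^{-h_k}/L'$. The $\theta_k$ are decreasing. Writing $h=h_s$, choose $r\ge r_0$ so large that $r>h$ and
\begin{equation}\label{eq:r}
\bigl(2(p+r^{11})+1\bigr)Lr^{11}2^{1-r}\le1,\qquad
2^hL/r+\sqrt{2^h/M}\le\delta.
\end{equation}

Fix $m$ and $k$. Call a set $Q$ of edges of length $m$ \emph{admissible} if:
\begin{itemize}
\item each string is the first coordinate of at most $L/\theta_k$ members of $Q$;
\item the members of $Q$ have, in all, at most $L'2^m$ distinct restrictions to the levels of block $m$;
\item at most $Lr^{11}2^{m-r+1}$ of these restrictions are at the lowest level, $m-r+1$.
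\end{itemize}
Given $Q$ and $f\colon2^m\to I_k$, say that $\tau\in2^m$ \emph{clashes} if there are a string $\sigma$ and a lexicographically smaller $\tau'$ such that $(\sigma,\tau),(\sigma,\tau')\in Q$ and $f(\tau)=f(\tau')$.

\begin{claim}\label{clm:hash}
There is an $f\colon2^m\to I_k$ such that for every admissible $Q$, at most $\delta2^m$ strings clash.
\end{claim}

\begin{proof}
We first count the admissible sets. Since $m\le p+r^{11}$, the first inequality in \eqref{eq:r} shows that there are at most
\[
(4^m+1)^{Lr^{11}2^{m-r+1}}\le2^{2^m}
\]
possibilities for the set of restrictions to the lowest level. The set $Q$ is then determined by going through its restrictions level by level, recording for each one which of its four immediate extensions occur. So there are at most $2^{2^m}16^{L'2^m}\le2^{5L'2^m}$ admissible sets.

Fix one of them, and choose the values of $f$ independently and uniformly, in lexicographic order. Let $d_\tau$ be the number of $\tau'$ such that $(\sigma,\tau),(\sigma,\tau')\in Q$ for some $\sigma$. Then $\sum_\tau d_\tau\le2^m(L/\theta_k)^2$. Conditioned on any choice of the earlier values, $\tau$ clashes with probability at most $d_\tau/|I_k|$. If $C$ is the number of strings that clash, the expectation of $Z^C$ is therefore at most
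\[
\prod_\tau\bigl(1+Zd_\tau/|I_k|\bigr)\le\exp(2^m)\le2^{2\cdot2^m}.
\]
By Markov's inequality, $C>\delta2^m$ with probability at most $2^{-(5L'+1)2^m}$. The claim follows from the union bound.
\end{proof}

Let $f_{m,k}$ be the first function satisfying Claim~\ref{clm:hash}. This defines the marker system. Let $\pi$ be as in the statement, and let $A$ witness that it is $L$-sparse.

Define $g_{m,k}$ on $2^N$ by setting $g_{m,k}(\tau)=2^{f_{m,k}(\tau\upto m)}$ if $\tau$ extends an $(m,k)$-marker, and $g_{m,k}(\tau)=0$ otherwise. We also regard it as a function of the second coordinate of a pair. It is bounded by $2^{h_k}$, depends only on the first $m+h$ bits, and has average $1$ over the extensions of any string of length $m$. As the right load of $\pi$ is at most $1$,
\begin{equation}\label{eq:one}
\int_{\{(\sigma,\tau)\,:\,\tau\succeq\rho\}}g_{m,k}\,d\pi\le2^{-m}\qquad\text{for each }\rho\in2^m.
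\end{equation}
Moreover, for fixed $k$ the functions $g_{m,k}-1$ are orthogonal with respect to the uniform measure, because $h<r$, and each has mean square at most $2^h$. Their average over the $M$ blocks thus has $L^1$ norm at most $\sqrt{2^h/M}$. Using the right load again, we get
\begin{equation}\label{eq:lower}
\frac1{Ms}\sum_{m,k}\int g_{m,k}\,d\pi\ge\|\pi\|-\sqrt{2^h/M}.
\end{equation}

We now bound this average from above. Call block $m$ \emph{crowded} if $A$ has more than $L'2^m$ edges at its levels. Since $\eta_n2^{-n}\ge2^{-m}/M$ for $n$ in block $m$, at most $\delta M$ blocks are crowded. By \eqref{eq:one}, they contribute at most $\delta$ to the average. For every other block $m$ and every $k$, we divide the pairs $\xi\in2^N\times2^N$ into four classes, putting each in the first that applies.

\smallskip
\noindent\emph{Class 1: $\xi\upto n\notin A$ for some $n$ in block $m$.} Since $\eta_n\ge1/(rM)$, the mass of this class, averaged over the blocks, is at most $L/r$. Its contribution to the average is at most $2^hL/r$.

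\smallskip
\noindent\emph{Class 2: $2^m\pi(\xi\upto m)<\theta_{k+1}$.} Since $|A_m|\le L'2^m$, this class has mass at most $L'\theta_{k+1}=\delta2^{-h_k}$. Its contribution is at most $\delta$.

\smallskip
\noindent\emph{Class 3: $\theta_{k+1}\le2^m\pi(\xi\upto m)<\theta_k$.} Each edge in $A_m$ satisfies these inequalities for at most one $k$, and by \eqref{eq:one} it then adds at most $2^{-m}$ to the integral. The contribution is at most $L'/s\le\delta$.

\smallskip
\noindent\emph{Class 4: $2^m\pi(\xi\upto m)\ge\theta_k$.} Let $Q$ be the set of edges $\xi\upto m$ with $\xi$ in this class. It is admissible: the three conditions follow from the bound on the left load, the fact that block $m$ is not crowded, and the inequality $|A_n|\le L2^n/\eta_n\le Lr^{11}2^n$.

Call $\rho\in2^m$ \emph{used} if there is a pair $(\sigma,\tau)$ of positive mass in this class such that $\tau$ extends the marker $\rho0^{f_{m,k}(\rho)}$. Choose such a pair, and assign to $\rho$ the string $\sigma\upto(m+f_{m,k}(\rho))\in D_{m,k}(\pi)$. If two used strings are assigned the same string, then the larger of them clashes. So at most $|D_{m,k}(\pi)|+\delta2^m$ strings are used. By \eqref{eq:one}, the integral of $g_{m,k}$ over this class is at most $2^{-m}|D_{m,k}(\pi)|+\delta$.

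\smallskip
Adding up and comparing with \eqref{eq:lower}, we obtain
\[
\|\pi\|\le\frac1{Ms}\sum_{m,k}2^{-m}|D_{m,k}(\pi)|+4\delta+2^hL/r+\sqrt{2^h/M}.
\]
The lemma now follows from \eqref{eq:r}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lists}}

Let
\[
\eps=4^{-p-1},\quad J=\eps^{-3}+1,\quad\Lambda=8\eps^{-5},\quad
\delta=\frac{\eps}{J\Lambda},\quad L=\frac{J(\Lambda+4)}{\delta}.
\]
Note that $\gamma\ge\eps$. Apply Lemma~\ref{lem:markers} to $p$, $r_0=100\Lambda^2$, $L$, and $\eps$. This determines $r$, $M$, $N$, and a marker system, all of which depend only on $p$. Let $F(p)=N+2^N$. The function $\mu$ is the sum of three kinds of weights.

\smallskip
\noindent\emph{Markers.} Give weight $t2^{-m}/(Ms)$ to each $(m,k)$-marker that extends a member of $B$. These weights add up to $t\lambda(B)$.

\smallskip
\noindent\emph{Names.} Assign to the strings $\tau\in2^N$ distinct lengths $n_\tau\in(N,F(p)]$, and give weight $\eps2^{-n_\tau}$ to each extension of $\tau$ of length $n_\tau$. These weights add up to $\eps$. Say that $\chi\in2^{F(p)}$ \emph{names} $\tau$ if
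\[
2^{-K(\chi\upto n_\tau)}\ge\gamma\eps2^{-n_\tau}.
\]
This relation is r.e. Since the $n_\tau$ are distinct and $\sum_\sigma2^{-K(\sigma)}\le1$, the average number of strings named by $\chi$ is at most $(\gamma\eps)^{-1}\le\eps^{-2}$.

Enumerate a set $E\subseteq2^{F(p)}\times2^N$ by pairing each $\chi$ with the strings that it names, stopping after the first $\eps^{-3}$ of them. By the \emph{size} of a subset of $E$ we mean its cardinality divided by $2^{F(p)}$. Thus $E$ has size at most $\eps^{-2}$.

\smallskip
\noindent\emph{Rounds.} For $j\ge0$, \emph{round $j$} takes place as soon as the part of $E$ enumerated so far has size at least $j\eps$. There are at most $J$ rounds. Let $E_j$ be the part enumerated at that time, and define a flow by
\[
\varphi_j(\sigma,\tau)=\eps^{-2}\,\lambda\{\chi\succeq\sigma:(\chi,\tau)\in E_j\}.
\]
Its left load is at most $\eps^{-5}\le\Lambda$. Let $T^j$ be the set that Lemma~\ref{lem:sampling} computes from $\varphi_j$. For each level $n$, give each string in $T^j_n$ the additional weight
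\[
v_n=\frac{\eps r^5}{4J}\,\eta_n2^{-n}.
\]
Each round adds at most $\eps/J$ to the total. So the total of $\mu$ is at most $t\lambda(B)+2\eps$, which proves (i).

\smallskip
Let $S_n=\{\sigma\in2^n:2^{-K(\sigma)}\ge\gamma v_n\}$ for each level $n$, and let $S$ be the union of these sets. Then
\begin{equation}\label{eq:S}
\sum_n\eta_n\lambda(S_n)\le\frac{4J}{\gamma\eps}\,r^{-5}\le\Lambda r^{-5}.
\end{equation}
Say that $(\sigma,\tau)\in2^N\times2^N$ \emph{passes round $j$} if
\begin{itemize}
\item $\sigma\upto n\in S$ for every level $n$ such that $\tau\upto n\in T^j$, and
\item $2^{-K(\sigma\upto l)}\ge\gamma t2^{-m}/(Ms)$ whenever $\tau\upto l$ is an $(m,k)$-marker.
\end{itemize}
Let $P_\alpha$ be the set of $\tau\in2^N$ such that for some round $j$,
\begin{equation}\label{eq:P}
\sum\bigl\{\varphi_j(\sigma,\tau):\sigma\succeq\alpha\text{ and }(\sigma,\tau)\text{ passes round }j\bigr\}\ge2^{-N}.
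\end{equation}
These sets are uniformly r.e.

For (ii), let $j$ be the last round. Let $X$ be the set of $\chi\in2^{F(p)}$ that satisfy one of the following:
\begin{itemize}
\item $\chi$ names more than $\eps^{-3}$ strings;
\item $\chi$ occurs in a pair in $E\setminus E_j$;
\item for some $\tau\notin P_{\chi\upto p}$, we have $(\chi,\tau)\in E_j$ and $(\chi\upto N,\tau)$ passes round $j$.
\end{itemize}
This set can be computed from $\emptyset'$. The first condition holds on a set of measure at most $\eps$ by Markov's inequality. So does the second, because round $j+1$ never takes place. For fixed $\alpha$ and $\tau\notin P_\alpha$, the $\chi\succeq\alpha$ that satisfy the third condition with this $\tau$ have measure less than $\eps^22^{-N}$. Hence $\lambda(X)\le2\eps+2^p\eps^2\le4^{-p}$.

Suppose that $(x,y)$ $\gamma$-respects $\mu$, $x\notin[X]$, and $y\in[B]$. Let $\chi=x\upto F(p)$ and $\tau=y\upto N$. Then $\chi$ names $\tau$, and $(\chi\upto N,\tau)$ passes round $j$. Since $\chi\notin X$, it follows in turn that $(\chi,\tau)\in E$, that $(\chi,\tau)\in E_j$, and that $\tau\in P_{x\upto p}$.

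For (iii), fix $\alpha$. For each $\tau\in P_\alpha$, choose a round $j$ that satisfies \eqref{eq:P}, and scale down the terms of that sum so that they add up to exactly $2^{-N}$. Let $\pi_j\le\varphi_j$ be the flow made up of the scaled terms that come from round $j$. Then $\sum_j\pi_j$ has mass $\lambda(P_\alpha)$, right load at most $1$, and left load at most $J\Lambda\le L$.

By \eqref{eq:S}, Lemma~\ref{lem:sampling} applies to each $\pi_j$. Adding the resulting flows gives an $L$-sparse flow $\pi\le\sum_j\pi_j$ with
\[
\|\pi\|\ge\lambda(P_\alpha)-J\delta\Lambda=\lambda(P_\alpha)-\eps.
\]
Every pair in the support of $\pi$ passes some round. So each $\sigma\in D_{m,k}(\pi)$ extends $\alpha$ and satisfies $2^{-K(\sigma)}\ge\gamma t2^{-m}/(Ms)$. As the sets $D_{m,k}(\pi)$ are disjoint, Lemma~\ref{lem:markers} gives
\[
\sum_{\sigma\succeq\alpha,\ p<|\sigma|\le F(p)}2^{-K(\sigma)}\ge\gamma t\bigl(\lambda(P_\alpha)-2\eps\bigr).
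\]
Summing over $\alpha$ and using $2^{p+1}\eps\le2^{-p}$ yields (iii). \qed

\section{Countable cones without 2-randomness}\label{sec:cones}

Let $\Omega$ be a left-r.e.\ \ML\ random real, and let $F$ be as in Theorem~\ref{thm:lists}. Put $p_0=1$ and $p_{i+1}=F(p_i)+1$, so that $p_i>i$. We call the positions $p_i-1$, for $i\ge1$, \emph{special}. Strings of length $p_i$ and strings of length $F(p_i)$ both have exactly $i$ special positions.

\begin{definition}
For a real $w$, let $\hat w$ be the real obtained from $w$ by replacing the bit at position $p_i-1$ with $\Omega(i^2)$, for each $i\ge1$.
\end{definition}

\begin{theorem}\label{thm:main}
If $w$ is 3-random, then for each $c$, the real $\hat w$ has only finitely many $c$-bounds.
\end{theorem}

This answers Barmpalias's question:

\begin{corollary}
There are continuum many \ML\ random reals $x$ that have a countable upper cone and are not weakly 2-random. Each of them satisfies
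\[
\lim_n\,\bigl(n+K(n)-K(x\upto n)\bigr)=\infty.
\]
\end{corollary}

\begin{proof}
Let $x=\hat w$ with $w$ 3-random. There are continuum many such $x$, and their upper cones are countable by Theorem~\ref{thm:main}. By van Lambalgen's theorem, $\Omega\oplus w$ is \ML\ random. Hence so is $x$, which is read off from $\Omega\oplus w$ along a recursive injection. The reals with the prescribed bits at the special positions form a null $\Pi^0_2$ class, so $x$ is not weakly 2-random. In particular it is not 2-random, and \eqref{eq:max} fails by \cite{Miller}.
\end{proof}

To prove Theorem~\ref{thm:main}, we first confine the $c$-bounds of $\hat w$, for every $j$, to a set of measure $O(2^{-j})$ that can be enumerated from the first $j^2+1$ bits of $\Omega$. Whenever a candidate for this set grows too large, we apply Theorem~\ref{thm:lists} to it. As the approximation to $\Omega$ increases, the bits $\Omega(1),\Omega(4),\dots,\Omega(j^2)$ can return to the same values many times. Because of these returns, frequent large candidates would make the lists too long.

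\subsection{Nodes and a counting lemma}

A \emph{node of depth $j\ge1$} is a string $u$ of length $j^2+1$. We write $a(u)=u(1)u(4)\cdots u(j^2)$, and $z(u)$ for the string formed by the other $j^2+1-j$ bits of $u$. Of two incomparable nodes, the lexicographically larger is \emph{to the right of} the other.

\begin{definition}
Let $\cA$ be a finite set of pairwise incomparable nodes. A \emph{rival} of $u\in\cA$ is a string $\beta$, obtained by changing the last bit of a nonempty initial segment of $a(u)$, such that $\beta\preceq a(u')$ for some $u'\in\cA$ to the right of $u$.
\end{definition}

The rivals of a node are pairwise incomparable.

\begin{lemma}\label{lem:rivals}
Let $\cA$ be a finite set of pairwise incomparable nodes, and let $R\in\omega$. The sum of $2^{-|z(u)|}$ over the nodes $u\in\cA$ with at most $R$ rivals is at most $5\cdot2^R$.
\end{lemma}

\begin{proof}
For a real $\zeta$, let $\cA_\zeta=\{u\in\cA:z(u)\prec\zeta\}$. The sum in question is the integral, over $\zeta$, of the number of nodes in $\cA_\zeta$ with at most $R$ rivals in $\cA$.

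Let $\beta$ be a string of length $j\ge1$ that is extended by $a(u)$ for some $u\in\cA$, and let $u_\beta$ be the rightmost such node. Call $\beta$ \emph{final for $\zeta$} if $z(u_\beta\upto(j^2+1))\prec\zeta$. If $e(\zeta)$ is the number of strings that are final for $\zeta$, then
\[
\int e\,d\lambda\le\sum_{j\ge1}2^j\,2^{-(j^2+1-j)}<2.
\]

Fix $\zeta$. The strings $a(u)$ with $u\in\cA_\zeta$ are pairwise incomparable. Call $\nu$ a \emph{split} if both $\nu0$ and $\nu1$ have extensions among them, and call a split \emph{marked} if $\nu0$ or $\nu1$ is final for $\zeta$. There are at most $e(\zeta)$ marked splits.

Suppose that $u\in\cA_\zeta$ and that $\nu\prec a(u)$ is an unmarked split, of length $j-1$. Let $\beta$ be the immediate extension of $\nu$ that is not an initial segment of $a(u)$. We check that $\beta$ is a rival of $u$. Choose $v\in\cA_\zeta$ with $\beta\preceq a(v)$. The nodes $u_\beta$ and $v$ agree at positions $1,4,\dots,j^2$. As $\beta$ is not final, they differ at some position below $j^2$, and $u_\beta$ is to the right of $v$. But $u$ and $v$ agree at all positions below $j^2$, so $u_\beta$ is also to the right of $u$.

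Thus if $u\in\cA_\zeta$ has at most $R$ rivals, then $a(u)$ passes through at most $R$ unmarked splits. Group such nodes according to the last marked split on $a(u)$ and the direction taken there, with one more group for those that meet no marked split. There are at most $1+2e(\zeta)$ groups. Within a group, the directions taken at the remaining splits form a prefix-free code with words of length at most $R$. So there are at most $(1+2e(\zeta))2^R$ such nodes, and integrating gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For a string $\alpha$, let $\alpha^*$ be the string of its bits at the special positions. Fix a uniformly recursive, lexicographically nondecreasing sequence of reals $\Omega_s$ that converges to $\Omega$ bit by bit. A node is \emph{current} at stage $s$ if it is an initial segment of $\Omega_s$ and has depth at most $s$.

We run a separate construction for each $b\ge1$, with
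\[
R=4^b,\qquad V=2^{R+b}.
\]
Certain nodes $v$ will \emph{act} by invoking Theorem~\ref{thm:lists} on a set $B_v$. We denote the resulting objects by $\mu^v$, $P^v_\alpha$, and $X^v$.

\smallskip
\noindent\textbf{Stage $s$:} First, \emph{open} each current node $u$ that has not been opened before. This means that we start enumerating the set $U_u$ of reals $y$ such that, for every node $v$ that acted at an earlier stage,
\begin{equation}\label{eq:U}
y\in[B_v]\ \Longrightarrow\ y\in[P^v_\alpha]\text{ for some $\alpha$ such that $\alpha^*$ is comparable with $a(u)$.}
\end{equation}
This set is generated by an r.e.\ set of strings of a single length $l(u)$, which is known when $u$ is opened.

Next, go through the current nodes $u$ that have not yet \emph{fired}, in order of length. Let $j$ be the depth of $u$. If the part of $U_u$ enumerated so far has measure at least $V2^{-j}$, then $u$ fires. If, in addition, the nodes that have already acted cover at most half of $[u]$, then $u$ acts, as follows. Choose an index $i(u)\ge\max\{b,j\}$ larger than all indices chosen before, and a set $B_u\subseteq2^{p_{i(u)}}$, such that
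\[
[B_u]\subseteq U_u\qquad\text{and}\qquad\lambda(B_u)=V2^{-j}.
\]
Apply Theorem~\ref{thm:lists} to $p_{i(u)}$ and $B_u$, with $t=t_u=2^{-|z(u)|}/V$ and $\gamma=2^{-b}$.

\smallskip
This completes the construction. Note that $t_u\lambda(B_u)=2^{-|u|}$.

\begin{claim}\label{clm:fire}
The nodes that fire generate an open set of measure at most $14\cdot2^{-b}$.
\end{claim}

\begin{proof}
Every node that fires is at least half covered by nodes that act. So it is enough to show that $\lambda(\cA)\le7\cdot2^{-b}$, where $\cA$ is the set of $\preceq$-minimal nodes among those that have acted by some fixed stage. For a real $y$, let $\cA(y)=\{u\in\cA:y\in[B_u]\}$. Then
\[
\lambda(\cA)=\sum_{u\in\cA}t_u\lambda(B_u)=\int\sum_{u\in\cA(y)}t_u\,d\lambda(y).
\]
By Lemma~\ref{lem:rivals}, the nodes with at most $R$ rivals in $\cA(y)$ contribute at most $5\cdot2^R/V=5\cdot2^{-b}$ to the integrand.

Suppose that $\beta$ is a rival of $u$ in $\cA(y)$, as witnessed by $u'$. Since $u'$ is to the right of $u$, it was opened after $u$ acted. We have $y\in[B_u]$ and $y\in[B_{u'}]\subseteq U_{u'}$. So by \eqref{eq:U}, $y\in[P^u_\alpha]$ for some $\alpha$ such that $\alpha^*$ is comparable with $a(u')$. As $|\alpha^*|=i(u)\ge|\beta|$, we have $\beta\preceq\alpha^*$. Different rivals therefore give different strings $\alpha$.

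It follows that if $u$ has more than $R$ rivals in $\cA(y)$, then $y$ lies in more than $R$ of the sets $[P^u_\alpha]$. The intervals $(p_i,F(p_i)]$ are disjoint, so by Theorem~\ref{thm:lists}(iii), these nodes contribute at most
\[
\frac1R\sum_{u\in\cA}t_u\sum_\alpha\lambda(P^u_\alpha)\le\frac{1+2^b}{R}\le2\cdot2^{-b}
\]
to the integral.
\end{proof}

Let $u_j=\Omega\upto(j^2+1)$. Let $W_b$ be the class of reals $w$ such that $\hat w\in[X^v]$ for some node $v$ that acts in construction $b$. These classes are uniformly $\Sigma^0_1$ relative to $\emptyset'$. A string in $X^v$ has $i(v)$ special positions, so
\begin{equation}\label{eq:W}
\lambda(W_b)\le\sum_{i\ge b}2^i4^{-p_i}\le2^{-b}.
\end{equation}

\begin{claim}\label{clm:confine}
For each $c$ and all sufficiently large $b$, the following hold for all $j\ge1$:
\begin{enumerate}
\item[(a)] $\lambda(U_{u_j})<V2^{-j}$.
\item[(b)] If $w\notin W_b$, then every $c$-bound of $\hat w$ lies in $U_{u_j}$.
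\end{enumerate}
\end{claim}

\begin{proof}
The open sets in Claim~\ref{clm:fire} are r.e.\ uniformly in $b$. Since $\Omega$ is \ML\ random, if $b$ is large then no $u_j$ ever fires. Each $u_j$ is current at almost every stage, and the enumeration of $U_{u_j}$ is finite. This gives (a).

Let $\mu_b$ be the sum of the weight functions $\mu^v$ of construction $b$. When $v$ acts, at least half of $[v]$ is not covered by nodes that acted earlier, so the sum of $2^{-|v|}$ over all nodes that act is at most $2$. By Theorem~\ref{thm:lists}(i), $\mu_b$ has total at most $3$. The coding theorem, applied to $\sum_bb^{-2}\mu_b$, gives a $d$ such that $2^{-K(\tau)}\ge2^{-d}b^{-2}\mu_b(\tau)$ for all $b$ and $\tau$.

Suppose that $2^b\ge2^{c+d}b^2$, that $w\notin W_b$, and that $y$ is a $c$-bound of $\hat w$. Then $(\hat w,y)$ $2^{-b}$-respects every $\mu^v$. By Theorem~\ref{thm:lists}(ii), if $y\in[B_v]$, then $y\in[P^v_\alpha]$ for $\alpha=\hat w\upto p_{i(v)}$. Both $\alpha^*$ and $a(u_j)$ are initial segments of $\Omega(1)\Omega(4)\Omega(9)\cdots$, so \eqref{eq:U} holds for $u=u_j$. This gives (b).
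\end{proof}

\begin{claim}\label{clm:count}
Let $c$ and $b$ satisfy the conclusions of Claim~\ref{clm:confine}. Then the number of $c$-bounds of $\hat w$, as a function of $w$, has a finite integral over $2^\omega\setminus W_b$.
\end{claim}

\begin{proof}
For a string $\rho$, let $g(\rho)$ be the measure of the closed set of reals $w\notin W_b$ such that $\hat w$ has a $c$-bound extending $\rho$. Let $G_j=\sum_{\rho\in2^j}g(\rho)$. The sequence $(G_j)$ is nondecreasing, and by monotone convergence its limit is the integral in question. Below, $C_1$ and $C_2$ are positive constants that do not depend on $j$ or $\rho$.

Fix an injective partial recursive function $\iota(u,\rho)$, defined when $u$ is an opened node of depth $j$ and $\rho\in2^j$, such that $\iota(u,\rho)>\max\{j,l(u)\}$. Let $U'_u$ be the result of halting the enumeration of $U_u$ just before its measure exceeds $V2^{-j}$. By Claim~\ref{clm:confine}(a), $U'_{u_j}=U_{u_j}$.

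For each such $u$ and $\rho$, give weight $2^{-K(u)+j-|\tau|}$ to every $\tau\succeq\rho$ of length $p_{\iota(u,\rho)}$ with $[\tau]\subseteq U'_u$. This defines a weight function with total at most $V\sum_u2^{-K(u)}\le V$.

Now fix $j$ and $\rho\in2^j$, and let $i=\iota(u_j,\rho)$. If $w\notin W_b$ and $y\succ\rho$ is a $c$-bound of $\hat w$, then Claim~\ref{clm:confine}(b) and the coding theorem give
\[
2^{-K(\hat w\upto p_i)}\ge2^{-c}\,2^{-K(y\upto p_i)}\ge C_1\,2^{-K(u_j)+j-p_i}.
\]
As $w$ varies, at least $g(\rho)2^{p_i-i}$ different strings $\hat w\upto p_i$ arise in this way. Hence
\begin{equation}\label{eq:paid}
\sum_{|\sigma|=p_i,\ \sigma^*=a(u_i)}2^{-K(\sigma)}\ge C_1\,g(\rho)\,2^{-K(u_j)+j-i}.
\end{equation}

We transfer this weight back to $\Omega$. Whenever $\iota(u,\rho')$ is defined, give each node $v\succeq u$ of depth $\iota(u,\rho')$ the weight
\[
2^{|z(u)|-|z(v)|}\sum_{|\sigma|=p_{\iota(u,\rho')},\ \sigma^*=a(v)}2^{-K(\sigma)}.
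\]
Since $\iota$ is injective, each $\sigma$ is counted for at most one pair $(u,\rho')$, and then for at most $2^{|z(v)|-|z(u)|}$ nodes $v$. So this weight function has total at most $1$. Write $e_j=2^{|u_j|-K(u_j)}$, and recall that $|u_j|=|z(u_j)|+j$. The coding theorem at $v=u_i$, together with \eqref{eq:paid}, gives
\[
e_{\iota(u_j,\rho)}\ge C_2\,g(\rho)\,e_j.
\]

Given $q\ge1$, sum this over all $j\ge q$ and $\rho\in2^j$. The indices on the left are distinct and larger than $q$, so
\[
\sum_{j\ge q}e_j\ \ge\ C_2\sum_{j\ge q}G_je_j\ \ge\ C_2\,G_q\sum_{j\ge q}e_j.
\]
The sum $\sum_{j\ge q}e_j$ is positive, and it is finite by the ample excess lemma. Therefore $G_q\le1/C_2$ for every $q$.
\end{proof}

Finally, let $w$ be 3-random and fix $c$. By \eqref{eq:W}, we can choose a $b$ that satisfies the conclusions of Claim~\ref{clm:confine} and is such that $w\notin W_b$. Let $Y_k$ be the class of reals $w'\notin W_b$ such that $\widehat{w'}$ has at least $2^k$ different $c$-bounds. By Claim~\ref{clm:count}, $\lambda(Y_k)=O(2^{-k})$. By K\"onig's lemma, the statement that $\widehat{w'}$ has a $c$-bound extending a given string is $\Pi^0_1$ relative to $\emptyset'$. A real $w'\notin W_b$ is in $Y_k$ exactly when this statement holds for $2^k$ different strings of the same length, so the classes $Y_k$ are uniformly $\Sigma^0_3$. Hence $w\notin Y_k$ for some $k$, and $\hat w$ has only finitely many $c$-bounds. \qed

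\begin{thebibliography}{99}

\bibitem{Problems}
G.~Barmpalias, N.~Bazhenov, C.~T. Chong, W.~Dai, S.~Gao, J.~L. Goh, J.~He, K.~M.~S. Ng, A.~Nies, T.~Slaman, R.~Thornton, W.~Wang, J.~Yu, and L.~Yu.
Open problems in computability theory and descriptive set theory.
arXiv:2507.03972, 2025.

\bibitem{BLewis}
G.~Barmpalias and A.~E.~M. Lewis.
Chaitin's halting probability and the compression of strings using oracles.
\emph{Proc. R. Soc. A}, 467:2912--2926, 2011.

\bibitem{BL}
G.~Barmpalias and L.~Liu.
Cardinality of the $K$-cones below a non infinitely often $K$-trivial.
arXiv:2610.39172, 2026.

\bibitem{DH}
R.~G. Downey and D.~R. Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}.
Springer, New York, 2010.

\bibitem{DHL}
R.~G. Downey, D.~R. Hirschfeldt, and G.~LaForte.
Randomness and reducibility.
\emph{J. Comput. System Sci.}, 68:96--114, 2004.

\bibitem{GMN}
N.~Greenberg, J.~S. Miller, and A.~Nies.
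Computing from projections of random points: a dense hierarchy of subideals of the $K$-trivial degrees.
arXiv:1707.00256, 2017.

\bibitem{KS}
A.~Ku\v{c}era and T.~A. Slaman.
Randomness and recursive enumerability.
\emph{SIAM J. Comput.}, 31:199--211, 2001.

\bibitem{Liu}
L.~Liu.
There is no maximal $K$-degree.
arXiv:2609.11054, 2026.

\bibitem{ML}
P.~Martin-L\"of.
Complexity oscillations in infinite binary sequences.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 19:225--230, 1971.

\bibitem{Miller}
J.~S. Miller.
The $K$-degrees, low for $K$ degrees, and weakly low for $K$ sets.
\emph{Notre Dame J. Form. Log.}, 50:381--391, 2009.

\bibitem{MY08}
J.~S. Miller and L.~Yu.
On initial segment complexity and degrees of randomness.
\emph{Trans. Amer. Math. Soc.}, 360:3193--3210, 2008.

\bibitem{MY11}
J.~S. Miller and L.~Yu.
Oscillation in the initial segment complexity of random reals.
\emph{Adv. Math.}, 226:4816--4840, 2011.

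\end{thebibliography}

\end{document}
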